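# Uniqueness of fast decaying self-similar solutions of the p-Laplace heat equation with a source

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study radial forward self-similar solutions of $u_t-\Delta_pu=|u|^{q-1}u$. For every $p>1$, the nonnegative fast decaying profile is unique in the whole range where it exists. For $p>2$ and every Sobolev-subcritical $q>p-1$, we determine which numbers of sign changes occur among compactly supported profiles, and show that each occurs exactly once, up to sign. We also prove uniqueness for each number of zeros in the remaining subcritical range for $p=2$, and in an explicit range for $p<2$.

## 1. Introduction

Throughout, $N\ge1$, $p>1$ and $q>\max(1,p-1)$. Set
$$\alpha=\frac p{q+1-p},\qquad \beta=(q-1)\alpha=p+(p-2)\alpha,\qquad q_1=p-1+\frac pN,\qquad q^*=\frac{N(p-1)+p}{N-p},$$
with $q^*=\infty$ if $N\le p$. Note that $q>q_1$ is equivalent to $\alpha<N$.

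The function $u=(\beta t)^{-1/(q-1)}w\big((\beta t)^{-1/\beta}|x|\big)$ solves $u_t-\operatorname{div}(|\nabla u|^{p-2}\nabla u)=|u|^{q-1}u$ in $\mathbb R^N\times(0,\infty)$ when
$$(|w'|^{p-2}w')'+\frac{N-1}r|w'|^{p-2}w'+rw'+\alpha w+|w|^{q-1}w=0,\qquad w(0)=a,\quad w'(0)=0.\tag{1.1}$$
By symmetry we take $a>0$, and we call the solution $w_a$ a *profile*. The limit $L(a)=\lim_{r\to\infty}r^\alpha w_a(r)$ exists, and $u\to L(a)|x|^{-\alpha}$ as $t\to0$ for $x\neq0$. The profile is *fast* if $L(a)=0$ and *slow* otherwise. Let $n(a)$ be its number of sign changes. A *nodal interval* of $w$ is a component of $\{r\ge0:w(r)\ne0\}$.

### Previously known results

For $p\ne2$, the best result known to me is Bidaut-Véron's [BV, Theorem 1.1], which followed work of Qi [Q] and Bettioui–Gmira [BG]. It includes the following statements.

- If $q_1<q<q^*$, there is a nonnegative fast profile. For each $m\ge1$ there is also a fast profile with exactly $m$ zeros if $p<2$, and one with *at least* $m$ sign changes if $p>2$.
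- If $q\le q_1$, all profiles change sign, and infinitely many are fast.
- If $q\ge q^*$, all profiles are positive and slow.

That paper does not prove uniqueness of any fast profile; see the end of the proof of its Theorem 3.9. For $p>2$ it also leaves open the existence of a fast profile with a prescribed number of sign changes [BV, Remark 3.7].

For $p=2$, existence is due to Haraux–Weissler [HW] and Weissler [W]. Yanagida [Y] proved uniqueness for each number of zeros when $(N-2)q<N$. In the rest of the subcritical range, Dohmen–Hirose [DH] proved uniqueness of the *positive* fast profile. See [CDNW, Remark 1.2] for a summary.

### New results

**Theorem 1.** *Let $p>1$ and $\max(1,q_1)<q<q^*$. There is exactly one $a_0>0$ such that $w_{a_0}$ is nonnegative and fast. For $a<a_0$ the profile is positive and slow. For $a>a_0$ it changes sign.*

By the results quoted above, this range of $q$ is optimal.

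For sign-changing profiles with $p<2$ we use the following condition:
$$\exists\,K,M>0:\qquad K<q,\qquad (K-1)\alpha\le MN,\qquad M(M+1)\le K\Big(M-\frac{(2-p)^2}{4(p-1)}\Big).\tag{C}$$

**Theorem 2.** *Let $\max(1,p-1)<q<q^*$, and assume one of the following:*

- *(a) $p>2$;*
- *(b) $p=2$ and $q>q_1$;*
- *(c) $p<2$, $q>q_1$, and (C) holds.*

*Then there are an integer $m_0\ge0$ and a sequence $0=a_{m_0-1}<a_{m_0}<a_{m_0+1}<\dots\to\infty$ such that, for every $m\ge m_0$,*
$$n(a)=m\ \text{ on }(a_{m-1},a_m],\qquad (-1)^mL(a)>0\ \text{ on }(a_{m-1},a_m),\qquad L(a_m)=0 .$$
*Thus there is exactly one fast profile with $m$ sign changes if $m\ge m_0$, and none if $m<m_0$.*

*Moreover, $m_0=0$ if and only if $q>q_1$. In case (a), $m_0$ is the number of bounded nodal intervals of the solution $\bar w$ of (1.1) with $a=1$ and the term $|w|^{q-1}w$ deleted.*

Case (a) settles both questions left open in [BV] for $p>2$. Case (b) is new, to my knowledge, for $m\ge1$ and $N/(N-2)<q<(N+2)/(N-2)$. Together with [Y], it gives uniqueness for each number of zeros for all subcritical exponents when $p=2$.

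For $p<2$, condition (C) holds whenever
$$q>\frac1{p-1}\quad\text{and}\quad q\ge p-1+\frac{2p}N ,$$
as one sees by taking $K=\frac1{p-1}$ and $M=\frac{2-p}{2(p-1)}$. This gives a nonempty interval of subcritical $q$ for every $p\in(\frac{2N}{N+1},2)$.

At $p=2$ and $q>1+2/N$, all inequalities in (C) hold strictly if $M$ is small and $1+M<K<\min(q,1+MN/\alpha)$. Hence for each such $q$, (C) holds at $p=2$ and for all nearby $p$.

I do not prove uniqueness of sign-changing fast profiles for $p<2$ outside case (c).

### Method

Say that a fast value $a$ has the **transition property** if, for all small $t\ne0$, the profile $w_{a+t}$ is slow and
$$n(a+t)=n(a)\quad(t<0),\qquad n(a+t)=n(a)+1\quad(t>0).$$
We prove this by counting the zeros of $\partial_aw_a$, following the general strategy of Coffman [C] and Kwong [K].

The upper bound on that count rests on Lemma 4, which compares successive turns of one orbit, in the spirit of Duff's rotated vector fields [D]. For $p>2$, the lower bound comes from the scaling symmetry of the equation without source, transported by the Conti–Filippov substitution $w\mapsto\operatorname{sgn}(w)\sqrt{2G(w)}$ from the theory of Liénard equations. The energy $E$ and the function $J$ below are taken from [BV].

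## 2. Preliminaries

We use the following known facts. The numbers refer to the arXiv version of [BV]. For $p=2$ see also [HW, PTW, W].

- **(F1)** Problem (1.1) has a unique global solution with $w,|w'|^{p-2}w'\in C^1[0,\infty)$. It satisfies $w,w'\to0$ at infinity, and $L$ is well defined and continuous (Theorems 2.1, 3.5, Propositions 2.4, 3.1).
- **(F2)** If $p>2$ or $q>q_1$, then $n(a)<\infty$, and $n$ is constant near every slow value (Proposition 2.5, Theorem 3.6).
- **(F3)** If $p>2$, a profile is fast if and only if it has compact support. If $p\le2$ and $q>q_1$, fast profiles satisfy $r^Nw\to0$ (Propositions 3.2, 3.3; for $p=2$ the decay is Gaussian).
- **(F4)** If $q>q_1$, then $n(a)=0$ for small $a$. If $q\le q_1$, then $n(a)\ge1$ for all $a$ (Proposition 2.5).
- **(F5)** If $q<q^*$, then $n(a)\to\infty$ as $a\to\infty$ (Proposition 2.7).

From now on we assume $p>2$ or $q>q_1$.

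To identify $m_0$ we allow a coefficient $\varepsilon\in[0,1]$ in front of the source; unless stated otherwise, $\varepsilon=1$. Put
$$g(w)=\alpha w+\varepsilon|w|^{q-1}w,\qquad G(w)=\int_0^wg,\qquad f=|w'|^{p-2}w',\qquad \kappa(s)=|s|^{1/(p-1)}\operatorname{sgn}s .$$
The equation becomes
$$w'=\kappa(f),\qquad f'=-\frac{N-1}rf-rw'-g(w).\tag{2.1}$$
Write $w(\cdot\,;a,\varepsilon)$ for its solution with $w(0)=a$, $f(0)=0$. For $p>2$ and $\varepsilon=0$, global existence and uniqueness are proved in [BV2]. Scaling gives
$$w_a(r)=a\,w\big(a^{(2-p)/p}r;\,1,\,a^{q-1}\big).\tag{2.2}$$

The functions $E=\frac{p-1}p|w'|^p+G(w)$ and $J=r^{N-1}(f+rw)$ satisfy
$$E'=-\frac{N-1}r|w'|^p-rw'^2,\qquad J'=r^{N-1}\big(Nw-g(w)\big).\tag{2.3}$$
In particular,
$$E(r_0)<\alpha\eta^2/2\quad\Longrightarrow\quad |w|<\eta\ \text{ on }[r_0,\infty).\tag{2.4}$$

Let $R\in(0,\infty]$ be the first point where $w=w'=0$. By (2.3), $w$ vanishes beyond $R$. If $p\le2$, then $R=\infty$ by the Cauchy–Lipschitz theorem.

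The zeros of $w$ in $[0,R)$ are simple. So are those of $f$, because $f'=-g(w)$ at a positive zero of $f$, and $f'(0)=-g(a)/N$. Every critical point in a nodal interval is therefore a strict maximum of $|w|$. Hence $ww'<0$ near $R$ whenever $w$ has finitely many zeros in $[0,R)$ and tends to $0$.

Define
$$b=\kappa'(f)=\frac{|w'|^{2-p}}{p-1},\qquad \Omega(r)=\exp\int_0^r x\,b(x)\,dx,\qquad \rho=r^{N-1}\Omega .$$
Since the zeros of $f$ are simple, $b\in L^1_{\rm loc}[0,R)$ and $w'$ is locally absolutely continuous on $[0,R)$. Almost everywhere,
$$bf=\frac{w'}{p-1},\qquad bf'=w'',\qquad \frac{\rho'}\rho=\frac{N-1}r+rb.\tag{2.5}$$

We use two families $w^t$ of perturbations of $w=w^0$:

- **(I)** $w^t=w_{a+t}$, with $t$ near $0$;
- **(II)** $p>2$ and $w^t=w(\cdot\,;1,t)$, with $t\ge0$ small, so that $w^0=\bar w$.

Put $z_t=(w^t-w)/t$ and $\zeta_t=(f^t-f)/t$. The symbols $g,b,\rho,R$ always refer to $t=0$.

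**Lemma 3.** *As $t\to0$, $(z_t,\zeta_t)$ converges locally uniformly on $[0,R)$ to a solution $Z=(z,\zeta)$ of*
$$z'=b\zeta,\qquad(\rho\zeta)'=-\rho\big(g'(w)z+S\big).\tag{2.6}$$
*In case (I), $S=0$, $Z(0)=(1,0)$, and $Z$ never vanishes. In case (II), $S=|w|^{q-1}w$ and $Z(0)=(0,0)$.*

*Proof.* Let $b_t\ge0$ be the difference quotient of $\kappa$ between $f$ and $f^t$, and let $c_t$ be that of $g$ between $w$ and $w^t$. Let $S_t=0$ in case (I) and $S_t=|w^t|^{q-1}w^t$ in case (II). Then
$$z_t(r)=z_t(0)+\int_0^rb_t\zeta_t\,dx,\qquad \zeta_t(r)=-\int_0^r\Big(\frac xr\Big)^{N-1}\big(xb_t\zeta_t+c_tz_t+S_t\big)\,dx .$$
By the energy bound, $c_t$ and $S_t$ are uniformly bounded, and so is $b_t$ if $p\le2$. If $p>2$, the inequality
$$|\kappa(x)-\kappa(y)|\le2|y|^{(2-p)/(p-1)}|x-y|$$
gives $b_t\le Cb$.

Gronwall's lemma now bounds $(z_t,\zeta_t)$ on compact subsets of $[0,R)$. So $(w^t,f^t)\to(w,f)$ there, and $b_t\to b$ in $L^1_{\rm loc}$ by dominated convergence. A second application of Gronwall's lemma gives convergence to the solution of the limiting integral system, which is (2.6). In case (I), $Z\neq0$ by linear uniqueness. ∎

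## 3. One hump in each nodal interval

**Lemma 4.** *If $w$ is a fast profile with $m$ sign changes, then $\phi=rw'+\alpha w$ has exactly $m+1$ zeros in $(0,R)$, and they are simple.*

*Proof.* The function $\phi$ does not vanish at simple zeros of $w$. So it suffices to show that it has exactly one zero, which is simple, in each nodal interval. Fix such an interval. By symmetry assume $w>0$ on it. Set
$$\tau=\ln r,\qquad y=r^\alpha w,\qquad Y=-r^{(\alpha+1)(p-1)}f,\qquad d=\alpha q-N .$$
With a dot for $d/d\tau$, we have $\dot y=r^\alpha\phi$ and
$$\dot y=\alpha y-\kappa(Y),\qquad \dot Y=d\,Y+y^q+e^{\beta\tau}\dot y.\tag{3.1}$$
Since $w$ is fast, $y\to0$ at both ends of the interval. Also $\dot y>0$ near the left end.

At a critical point of $y$ we have $Y=(\alpha y)^{p-1}>0$. So (3.1) is smooth near that point, and
$$\ddot y=-\kappa'(Y)(d\,Y+y^q).\tag{3.2}$$
If this vanished, the point would be a constant solution of (3.1), and $y$ would be constant by uniqueness. Thus all critical points are nondegenerate, and they cannot accumulate inside the interval.

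List them as $\tau_1<\tau_2<\cdots$, with values $y_1,y_2,\dots$, and put $y_0=0$. Suppose that $\tau_2$ exists. Then $y_2$ lies strictly between $y_0$ and $y_1$.

*Claim. If $y_{j+1}$ lies strictly between $y_{j-1}$ and $y_j$, then $\tau_{j+2}$ exists, and $y_{j+2}$ lies strictly between $y_j$ and $y_{j+1}$.*

The claim gives infinitely many critical points with values at least $y_2>0$. This is impossible, since $y\to0$ at the right end. So the claim implies the lemma.

To prove it, compare the monotone arc ending at $\tau_j$ with the monotone arc starting at $\tau_{j+1}$. On both, $\dot y$ has the same sign $e\in\{\pm1\}$. If the claim fails, the later arc reaches the level $y_j$, because $y_j>0$ and $y\to0$ at the right end.

For $y$ between $y_{j+1}$ and $y_j$, write $Y=Y_-(y)$, $\tau=\tau_-(y)$ on the earlier arc, and $Y=Y_+(y)$, $\tau=\tau_+(y)$ on the later one. Then $\tau_+>\tau_-$ and, in the interior,
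$$\frac{dY_\pm}{dy}=H(y,Y_\pm)+\exp(\beta\tau_\pm),\qquad H(y,Y)=\frac{d\,Y+y^q}{\alpha y-\kappa(Y)} .$$
Regard $D=e(Y_+-Y_-)$ as a function of $x=ey\in[ey_{j+1},ey_j]$. In the interior,
$$D'(x)>H(y,Y_+)-H(y,Y_-).\tag{3.3}$$
On both arcs $e\big((\alpha y)^{p-1}-Y\big)\ge0$, with equality only at critical points. Hence $D>0$ at the left endpoint and $D\le0$ at the right endpoint.

By (3.3), the first zero of $D$ cannot be interior. So it is the right endpoint, and both arcs end at the point $(y_j,(\alpha y_j)^{p-1})$. There $e(d\,Y+y^q)>0$ by (3.2). Consequently
$$\partial_YH=\frac{d\,(\alpha y-\kappa(Y))+(d\,Y+y^q)\kappa'(Y)}{(\alpha y-\kappa(Y))^2}$$
has sign $e$ near that point, off the curve $\kappa(Y)=\alpha y$. The two arcs lie on the same side of this curve. So the right side of (3.3) is positive just before the endpoint. Thus $D$ is positive and increasing there, and cannot tend to $0$. This contradiction proves the claim. ∎

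## 4. Comparison vectors

For a locally absolutely continuous vector $V=(v,\omega)$ on $(0,R)$, define
$$P(V)=b\omega-v',\qquad Q(V)=\omega'+\frac{\rho'}\rho\,\omega+g'(w)v,$$
$$\mathcal B(V)=\omega P(V)+vQ(V),\qquad W_V=\rho(\omega z-v\zeta).$$
By (2.6),
$$W_V'=\rho\big(\zeta P(V)+zQ(V)+Sv\big).\tag{4.1}$$

The operators $P$ and $Q$ are linear, and (2.1) and (2.5) give the following table.

| $V$ | $P(V)$ | $Q(V)$ |
|---|---|---|
| $(rw',\,rf')$ | $-w'$ | $-2rw'-g(w)$ |
| $(0,\,f)$ | $\frac{w'}{p-1}$ | $\frac{2-p}{p-1}rw'-g(w)$ |
| $(h(w),\,0)$ | $-h'(w)w'$ | $g'(w)h(w)$ |
| $(0,\,rw)$ | $brw$ | $Nw+rw'+br^2w$ |

Two vectors come directly from scaling:
$$\Phi=\big(\phi,\ rf'+(p-1)(\alpha+1)f\big),\qquad \Psi=\big(\psi,\ (2-p)rf'+2(p-1)f\big),$$
where $\psi=pw+(2-p)rw'$. Using $1+(p-1)(\alpha+1)=\alpha q$, we get
$$P(\Phi)=0,\quad Q(\Phi)=-\beta\phi,\qquad\qquad P(\Psi)=0,\quad Q(\Psi)=\varepsilon p(q-1)|w|^{q-1}w.\tag{4.2}$$

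For the rest of this section we are in case (I). Call $V$ *admissible* if it is also continuous and nonzero on $[0,R)$, with $v(0)>0$ and $\omega(0)=0$. Its Prüfer angle is the continuous function defined by
$$V=|V|(\sin\theta_V,\cos\theta_V),\qquad\theta_V(0)=\pi/2 .$$
Then $W_V=\rho|V||Z|\sin(\theta_Z-\theta_V)$.

**Lemma 5.** *Let $V$ be admissible. If $\mathcal B(V)\ge0$ a.e., and $\zeta P(V)+zQ(V)>0$ for small $r>0$, then $\theta_V<\theta_Z$ on $(0,R)$. The same holds with all three inequalities reversed.*

*Proof.* We have $W_V(0)=0$, so (4.1) gives $\theta_V<\theta_Z$ for small $r>0$. Direct differentiation gives
$$\theta_V'=b\cos^2\theta_V+\frac{\rho'}\rho\sin\theta_V\cos\theta_V+g'(w)\sin^2\theta_V-\frac{\mathcal B(V)}{|V|^2},$$
and $\mathcal B(Z)=0$. Hence $(\theta_Z-\theta_V)'\ge-\ell\,|\theta_Z-\theta_V|$ for some $\ell\in L^1_{\rm loc}(0,R)$, and positivity persists. The reversed case is identical. ∎

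We use the following *counting rule*. If $v$ has exactly $k$ zeros in $(0,R)$, and $v\omega$ changes from negative to positive at each of them, then $k\pi<\theta_V<(k+1)\pi$ near $R$.

Let $w$ be fast with $m$ sign changes. At a zero of $\phi$ we have $w'\ne0$, and $b\omega=\phi'\ne0$ by Lemma 4, where $\omega$ is the second component of $\Phi$. So $\Phi$ is admissible and the counting rule applies. Since $\mathcal B(\Phi)=-\beta\phi^2$, Lemma 5 gives
$$\theta_Z<\theta_\Phi\ \text{ on }(0,R),\qquad (m+1)\pi<\theta_\Phi<(m+2)\pi\ \text{ near }R.\tag{4.3}$$

## 5. The case $p>2$

### 5.1. A trapping lemma

**Lemma 6.** *For every $r_*>0$ there is $\eta>0$ with the following property. Let $w$ solve (2.1) with $0\le\varepsilon\le1$, and let $|w|<\eta$ on $[r_0,\infty)$, where $r_0\ge r_*$.*

1. *If $|f(r_1)|<r_1|w(r_1)|/(4p)$ for some $r_1\ge r_0$, then $w$ has no zero in $[r_1,\infty)$.*
2. *$w$ has at most one simple zero in $[r_0,\infty)$.*

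*Proof.* Put $X=-rw'/w$ and $A=r^p|w|^{2-p}$, so that $|X|^{p-1}/A=|f|/(r|w|)$. Where $X>0$, (2.1) reads
$$(p-1)\frac{rX'}X=(p-1)X+p-N+AX^{1-p}\Big(\frac{g(w)}w-X\Big).$$
Define $\Lambda$ by $\Lambda^{p-1}=A(r_1)/(4p)$, so that $|X(r_1)|<\Lambda$. If $\eta\le1$ is small enough in terms of $r_*$, then $\Lambda\ge2(\alpha+1)\geq 2g(w)/w$.

Suppose $X(r_1)\ge0$. As long as $w\ne0$, $|w|$ decreases and $A$ increases. At a point where $X=\Lambda$, the right side above is at most $(p-1)(\Lambda+1)-2p\Lambda<0$. Hence $X<\Lambda$ persists. So $r^\Lambda|w|$ increases, and $w$ never vanishes.

If $X(r_1)<0$, or just after a simple zero, $|w|$ increases. Either it increases forever, or the preceding argument applies from its next critical point. This proves both statements. ∎

The solution $\bar w$ tends to $0$. Indeed, $k=\bar w+\bar f/r$ satisfies $rk'=-\alpha k+(\alpha-N)\bar f/r$, and $\bar f$ is bounded. Since the energy is monotone and $\liminf|\bar w'|=0$, the energy also tends to $0$. By (2.4) and Lemma 6, $\bar w$ has finitely many sign changes.

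### 5.2. The free boundary

In §§5.2–5.3 we are in case (I) or (II). We assume that $R<\infty$ and that $w$ has $m$ sign changes. Let $\sigma=(-1)^m$, which is the sign of $w$ near $R$.

We have $J(R)=0$, and $|w|$ decreases near $R$. So (2.3) gives
$$f=-rw\big(1+O(R-r)\big).$$
Thus $|w'|\sim(R|w|)^{1/(p-1)}$. Integrating shows that $|w/w'|$ is comparable to $R-r$. It follows that
$$rb=\frac{rw'}{(p-1)f}=-\frac{w'}{(p-1)w}+O(1).$$
So $\Omega|w|^{1/(p-1)}$ has a finite positive limit. Therefore, as $r\uparrow R$,
$$\Omega\to\infty,\qquad\rho w\to0,\qquad\rho w'\to-\sigma c_R\quad\text{for some }c_R\in(0,\infty).$$
Since $f'=-rw'+O(|w|)$, every vector of the form $V=\lambda(rw',rf')+O(|w|)$ satisfies
$$\rho V\to-\sigma\lambda Rc_R\,(1,-R).\tag{5.1}$$

**Lemma 7.** *There is $z_R\in\mathbb R$ such that $Z(r)\to(z_R,0)$ as $r\uparrow R$, and $(z_t(R),\zeta_t(R))\to(z_R,0)$ as $t\to0$. In case (I), if $z_R=0$, then $\zeta/z\to-R$ as $r\uparrow R$.*

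*Proof.* Put $k_t=z_t+\zeta_t/r=r^{-N}(J^t-J)/t$ and $k=z+\zeta/r$. By (2.3),
$$(r^Nk_t)'=r^{N-1}\big((N-c_t)z_t-S_t\big).\tag{5.2}$$
Since $\kappa$ is increasing, $z_t'$ has the sign of $k_t-z_t$. So for every constant $\gamma$ and all $0<r_0\le r$,
$$|z_t(r)-\gamma|\le\max\Big\{|z_t(r_0)-\gamma|,\ \sup_{[r_0,r]}|k_t-\gamma|\Big\}.\tag{5.3}$$

Take $\gamma=0$ and $r_0=R/2$. Then (5.2), (5.3) and Gronwall's lemma bound $z_t$ and $k_t$ on $[R/2,R]$, uniformly in $t$. So the $k_t$ are uniformly Lipschitz there. Hence $k$ extends continuously to $R$, and $k_t\to k$ uniformly on $[R/2,R]$.

Let $z_R=k(R)$. Since $(\Omega z)'=\Omega'k$ and $\Omega\uparrow\infty$, we get $z\to z_R$, and so $\zeta\to0$. In (5.3) take $\gamma=z_R$ and $r=R$, let $t\to0$, and then let $r_0\uparrow R$. This gives $z_t(R)\to z_R$, and so $\zeta_t(R)\to0$.

Finally, suppose $z_R=0$ in case (I). Put $z^*(r)=\sup_{[r,R)}|z|$, which is positive because $Z\ne0$. Integrating the limit of (5.2) from $R$ gives $|k|\le C(R-r)z^*(r)$ on $[r,R]$. The limit of (5.3) then gives
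$$z^*(r)\le\max\{|z(r)|,\ C(R-r)z^*(r)\}.$$
So $z^*=|z|$ near $R$. Hence $k=o(|z|)$, that is, $\zeta/z\to-R$. ∎

For $V$ as in (5.1) we conclude that
$$W_V(r)\to\sigma\lambda R^2c_R\,z_R\qquad(r\uparrow R).\tag{5.4}$$

### 5.3. The sign of the variation

**Proposition 8.** *In both cases (I) and (II), $\sigma z_R<0$.*

*Proof in case (I).* Let $h=2pG/g$, with $h(0)=0$. This function is $C^1$. Define
$$\Xi=(v,\omega)=\big(h(w)+(2-p)rw',\ \ (2-p)rf'+2(p-1)f\big).$$
With $\xi=|w|^{q-1}$, one computes
$$\nu:=p-h'(w)=p\Big(\frac{2Gg'}{g^2}-1\Big)=p\,\frac{q-1}{q+1}\,\frac{\xi(q\alpha+\xi)}{(\alpha+\xi)^2},$$
which is positive where $w\ne0$. Since $g'h=(2p-h')g$, the table gives
$$P(\Xi)=\nu w',\qquad Q(\Xi)=\nu g(w).\tag{5.5}$$
By (2.1),
$$g(w)v+w'\omega=2pE+(p-2)\big((N-1)|w'|^p+r^2w'^2\big)>0\quad\text{on }[0,R).\tag{5.6}$$
So $\Xi$ is admissible, and $\mathcal B(\Xi)=\nu\,(g(w)v+w'\omega)\ge0$. Also $\nu\,(w'\zeta+g(w)z)>0$ near $0$. Lemma 5 and (4.3) give
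$$\theta_\Xi<\theta_Z<\theta_\Phi\quad\text{on }(0,R).\tag{5.7}$$

Let $\vartheta\in(\pi/2,\pi)$ satisfy $\cot\vartheta=-R$. By (5.1), both $\theta_\Xi$ and $\theta_\Phi$ converge to $\vartheta$ modulo $\pi$.

Apply the counting rule to the vector $(g(w),w')$. Since $ww'<0$ and $w=o(|w'|)$ near $R$, its angle tends to $(m+1)\pi$. By (5.6), that angle always differs from $\theta_\Xi$ by less than $\pi/2$. Together with (4.3), this yields
$$\theta_\Xi\to m\pi+\vartheta,\qquad\theta_\Phi\to(m+1)\pi+\vartheta.\tag{5.8}$$

Suppose $z_R=0$. Then $W_\Xi\to0$ and $W_\Phi\to0$ by (5.4). By Lemma 7 and (5.7), $\theta_Z$ tends to one of the two limits in (5.8).

- If it tends to the first, then near $R$ we have $W_\Xi>0$, $zw>0$ and $\zeta w'>0$. By (4.1) and (5.5), $W_\Xi'>0$ there. This contradicts $W_\Xi\to0$.
- If it tends to the second, then near $R$ we have $W_\Phi<0$ and $W_\Phi'=-\beta\rho\phi z<0$. This contradicts $W_\Phi\to0$.

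Hence $z_R\ne0$, and $\theta_Z$ converges to $\pi/2$ modulo $\pi$. By (5.7) and (5.8), its limit is $(m+\frac32)\pi$. Thus $\sigma z_R<0$.

*Proof in case (II).* Here $\varepsilon=0$, so (4.1) and (4.2) give $W_\Psi'=\rho\psi|w|^{q-1}w$. Integrating by parts and using $\rho w\to0$,
$$\lim_{r\uparrow R}W_\Psi=\int_0^R\Big(p\rho+\frac{p-2}{q+1}(r\rho)'\Big)|w|^{q+1}\,dr>0 .$$
Now apply (5.4) with $\lambda=2-p<0$. ∎

**Proposition 9.** *For small $t\ne0$, the solution $w^t$ has noncompact support. It has $m$ sign changes if $t<0$ and $m+1$ if $t>0$. In particular, for $p>2$ every fast value has the transition property.*

*Proof.* Take $\eta$ from Lemma 6 with $r_*=R/2$. Choose $r_0\in(R/2,R)$ beyond the last sign change of $w$, with $E(r_0)<\alpha\eta^2/2$. For small $t$, $w^t$ has exactly $m$ zeros in $[0,r_0]$ by Lemma 3, and $|w^t|<\eta$ on $[r_0,\infty)$ by (2.4).

By Lemma 7, $w^t(R)=t(z_R+o(1))$ and $f^t(R)=o(t)$. Since $z_R\neq0$, Lemma 6(1) shows that $w^t$ has no zero in $[R,\infty)$. Its support is therefore noncompact, and all its zeros are simple.

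By Lemma 6(2), at most one zero lies in $[r_0,R]$. There is one exactly when $\sigma w^t(R)<0$. By Proposition 8, this happens exactly when $t>0$. The last assertion follows from (F3). ∎

## 6. The case $p\le2$, $q>q_1$

Here $R=\infty$ and $\alpha<N$. Fix $\eta>0$ such that $N-g'\ge(N-\alpha)/2$ on $[-\eta,\eta]$. Let $w=w_a$ be fast with $m$ sign changes, put $\sigma=(-1)^m$, and use family (I).

For large $r$, $\sigma J$ is strictly increasing by (2.3), and $\sigma J<r^N|w|\to0$ by (F3). So $\sigma J$ increases to a limit $-j\le0$. It follows that
$$r^{N-1}|f|\to j,\qquad\int^\infty r^{N-1}|w|\,dr<\infty,\qquad r|w|<|f|\ \text{ for large }r.\tag{6.1}$$
By (2.5), there is $c>0$ such that
$$br^{1-N}\ge c|w'|\quad\text{for large }r.\tag{6.2}$$
If $j>0$, then $rb\le Cr^N|w'|$ for large $r$. This is integrable, by (6.1) and an integration by parts. Hence
$$j>0\quad\Longrightarrow\quad\Omega\text{ is bounded}.\tag{6.3}$$

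Put $\mu=r^{N-1}(\zeta+rz)$, and more generally $\mu_V=r^{N-1}(\omega+rv)$. Then
$$(\Omega z)'=\Omega br^{1-N}\mu,\qquad\mu'=r^{N-1}\big(N-g'(w)\big)z,\qquad W_V=\Omega(\mu_Vz-v\mu).\tag{6.4}$$
For $V=\Phi$ or $V=\Psi$, (2.1) gives
$$|\mu_V|\le C\big(r^{N-1}|f|+r^N|w|\big).\tag{6.5}$$

By (6.4), $\Omega z\mu$ is strictly increasing for large $r$. So $z\mu$ is eventually positive or eventually negative.

**Lemma 10.** *If $z\mu<0$ for large $r$, then $\liminf_{r\to\infty}|W_V|=0$ for $V=\Phi$ and for $V=\Psi$.*

*Proof.* By (6.4), $|\Omega z|$ and $|\mu|$ eventually decrease, so their derivatives are integrable at infinity. With (6.2), this gives
$$\int^\infty\Omega|\mu||w'|\,dr<\infty,\qquad\int^\infty r^{N-1}|z|\,dr<\infty .$$
If $j=0$, then $\mu_V\to0$ by (6.5). If $j>0$, then $\mu_V$ is bounded, and $\Omega z\to0$ by (6.3) and the second integral. In both cases $\Omega z\mu_V\to0$.

By Lemma 4, $w\phi<0$ for large $r$. Hence $\alpha|w|<r|w'|$, and so $|v|\le Cr|w'|$. The first integral now gives $\liminf\Omega|v\mu|=0$. ∎

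**Lemma 11.** *If $m=0$, or if (C) holds, then $\theta_Z>(m+1)\pi$ for large $r$.*

*Proof.* Wherever $w'\ne0$ we have $b>0$, so there $\theta_Z$ crosses multiples of $\pi$ only upwards.

*The case $m=0$.* Here $w'<0$ on $(0,\infty)$, so it suffices to show that $z$ vanishes somewhere. Suppose $z>0$ everywhere.

By (4.1) and (4.2), $W_\Psi$ is positive and increasing. Lemma 10 then forces $\mu>0$ for large $r$. By (6.4), $\mu$ and $\Omega z$ are eventually positive and increasing.

Since $(\psi/z)'=bW_\Psi/(\rho z^2)\ge0$, we have $\psi\ge pa\,z$. The inequality $W_\Psi>0$ now gives $\mu_\Psi>pa\,\mu$ for large $r$. So $\mu_\Psi\not\to0$, and $j>0$ by (6.5).

By (6.3), $\Omega$ is bounded, so $z$ stays bounded away from $0$. This contradicts $pa\,z\le\psi\le pw\to0$.

*The case where (C) holds.* Let $U=(w,\ Kf+Mrw)$, which is admissible. The table and the identity $w'=(p-1)bf$ give
$$\begin{aligned}\mathcal B(U)={}&(q-K)|w|^{q+1}+\big(MN-(K-1)\alpha\big)w^2\\&+b\Big[K(K-p+1)f^2+K(2-p+2M)f\,rw+M(M+1)(rw)^2\Big].\end{aligned}$$
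The last inequality in (C) is equivalent to
$$K(2-p+2M)^2\le4(K-p+1)M(M+1),$$
and it implies $K\ge M+1$. So the bracket is nonnegative, and $\mathcal B(U)\ge0$. As $r\to0$,
$$\zeta P(U)+zQ(U)\to(q-K)a^q+\big(MN-(K-1)\alpha\big)a>0 .$$
Lemma 5 and the counting rule give $m\pi<\theta_U<\theta_Z$ for large $r$.

If the conclusion fails, then $\theta_Z<(m+1)\pi$ for all large $r$. Put $\chi=Kf/w+Mr=\cot\theta_U$. Then
$$T=r^{N-1}(\chi-\zeta/z)$$
is finite and positive for all large $r$. We have
$$\chi'=-b\chi^2-\frac{\rho'}\rho\chi-g'(w)+\frac{\mathcal B(U)}{w^2},$$
and $\zeta/z$ satisfies the same equation without the last term. Subtracting,
$$T'\ge br^{1-N}T^2-b(r+2\chi)T .$$
By (6.1), $K\ge M+1$ and $p\le2$,
$$-b(r+2\chi)\ge(2K-2M-1)\,b\,|f/w|\ge|w'/w| .$$
With (6.2), this yields $(|w|T)'\ge c\,|w'/w|\,(|w|T)^2$. Equivalently,
$$\Big(\frac1{|w|T}\Big)'\le c\,(\ln|w|)' .$$
Since $\ln|w|\to-\infty$, the positive function $1/(|w|T)$ would become negative. This is a contradiction. ∎

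**Proposition 12.** *If $m=0$, or if (C) holds, then $a$ has the transition property.*

*Proof.* By Lemma 11 and (4.3), for large $r$,
$$(m+1)\pi<\theta_Z<\theta_\Phi<(m+2)\pi .$$
Thus $\sigma z<0$, $W_\Phi<0$ and $W_\Phi'=-\beta\rho\phi z<0$. By Lemma 10, $z\mu>0$ for large $r$. So $\sigma\mu<0$ as well.

Choose $r_0$ beyond the last zero of $w$ such that $\sigma z(r_0)<0$, $\sigma\mu(r_0)<0$ and $E(r_0)<\alpha\eta^2/2$. Put $\mu_t=(J^t-J)/t=r^{N-1}(\zeta_t+rz_t)$.

For small $t\ne0$, $w^t$ has exactly $m$ zeros in $[0,r_0]$ and satisfies $|w^t|<\eta$ on $[r_0,\infty)$. Moreover $\sigma z_t$ and $\sigma\mu_t$ are negative at $r_0$. On $[r_0,\infty)$,
$$z_t'=b_t\big(r^{1-N}\mu_t-rz_t\big),\qquad\mu_t'=r^{N-1}(N-c_t)z_t ,$$
where $b_t\ge0$ is bounded and $N-c_t>0$. This system is cooperative, so
$$\sigma z_t<0,\qquad\sigma\mu_t\le\sigma\mu_t(r_0)<0\qquad\text{on }[r_0,\infty).$$

If $w^t$ were fast, then $r^Nz_t\to0$ by (F3). Hence $\sigma\zeta_t<0$, and so $\sigma z_t'<0$, for large $r$. This is incompatible with $\sigma z_t<0$ and $z_t\to0$. Therefore $w^t$ is slow.

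If $t<0$, then $\sigma w^t>\sigma w>0$ on $[r_0,\infty)$, so $n(a+t)=m$.

If $t>0$, then $\sigma w^t<\sigma w$ there. As $w^t$ is slow, $\sigma L(a+t)<0$, so $w^t$ has a zero beyond $r_0$. At the first such zero $\sigma J^t<0$, and $\sigma J^t$ decreases as long as $\sigma w^t<0$. A further zero would require $\sigma J^t\ge0$. Hence $n(a+t)=m+1$. ∎

## 7. Proofs of the theorems

*Proof of Theorem 1.* By Propositions 9 and 12, every fast value with $n=0$ has the transition property. The set $\{n\ge1\}$ is open. By (F4) and (F5), it excludes small $a$ and contains large $a$.

Suppose that $n(a')\ge1$ and that $n$ vanishes somewhere to the right of $a'$. Let $a''$ be the first such point. Then $n\ge1$ immediately to the left of $a''$. This contradicts (F2) if $a''$ is slow, and the transition property if $a''$ is fast.

Hence $\{n=0\}=(0,a_0]$ for some $a_0\in(0,\infty)$. The value $a_0$ is fast by (F2). No smaller value is fast, by the transition property. Slow profiles have $R=\infty$, so those with $n=0$ are positive. ∎

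*Proof of Theorem 2.* Condition (C) holds in case (b), as noted in §1. So in all three cases, Propositions 9 and 12 give the transition property at every fast value.

The set of fast values is therefore discrete, and it is closed in $(0,\infty)$ by (F1). The function $n$ is locally constant off this set. At each point of the set, it is left-continuous and jumps up by exactly one.

Thus $n$ is nondecreasing. It equals its minimum $m_0$ near $a=0$, and it tends to infinity by (F5). Its jump points form the required sequence $(a_m)$. For a slow value, the sign of $L(a)$ is $(-1)^{n(a)}$. By (F4), $m_0=0$ if and only if $q>q_1$.

It remains to identify $m_0$ when $p>2$. By (2.2), $m_0$ is the number of sign changes of $w^t$ in family (II) for small $t>0$. Let $\bar w$ have $\bar m$ sign changes.

If $\bar w$ has compact support, it has $\bar m+1$ bounded nodal intervals, and Proposition 9 gives $m_0=\bar m+1$.

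Otherwise it has $\bar m$ bounded nodal intervals. There are then arbitrarily large $r_1$ with $|\bar f(r_1)|<r_1|\bar w(r_1)|/(4p)$. Indeed, if not, then $(|\bar w|^{(p-2)/(p-1)})'\le-c<0$ for large $r$, which is impossible. Choose such an $r_1\ge1$, beyond the last zero and with $E(r_1)<\alpha\eta^2/2$, where $\eta$ is given by Lemma 6 for $r_*=1$. For small $t$, $w^t$ has $\bar m$ zeros in $[0,r_1]$ by Lemma 3, and none beyond by (2.4) and Lemma 6. Hence $m_0=\bar m$. ∎

## References

- **[BG]** B. Bettioui, A. Gmira, On the radial solutions of a degenerate quasilinear elliptic equation in $\mathbb R^N$, *Ann. Fac. Sci. Toulouse Math.* 8 (1999), 411–438.
- **[BV]** M.-F. Bidaut-Véron, The p-Laplace heat equation with a source term: self-similar solutions revisited, *Adv. Nonlinear Stud.* 6 (2006), 69–108; arXiv:0810.0654.
- **[BV2]** M.-F. Bidaut-Véron, Self-similar solutions of the p-Laplace heat equation: the case when p>2, *Proc. Roy. Soc. Edinburgh Sect. A* 139 (2009); arXiv:0902.2311.
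- **[C]** C. V. Coffman, Uniqueness of the ground state solution for $\Delta u-u+u^3=0$ and a variational characterization of other solutions, *Arch. Rational Mech. Anal.* 46 (1972), 81–95.
- **[CDNW]** T. Cazenave, F. Dickstein, I. Naumkin, F. B. Weissler, Sign-changing self-similar solutions of the nonlinear heat equation with positive initial value, *Amer. J. Math.* 142 (2020); arXiv:1706.01403.
- **[D]** G. F. D. Duff, Limit-cycles and rotated vector fields, *Ann. of Math.* 57 (1953), 15–31.
- **[DH]** C. Dohmen, M. Hirose, Structure of positive radial solutions to the Haraux–Weissler equation, *Nonlinear Anal.* 33 (1998), 51–69.
- **[HW]** A. Haraux, F. B. Weissler, Non-uniqueness for a semilinear initial value problem, *Indiana Univ. Math. J.* 31 (1982), 167–189.
- **[K]** M. K. Kwong, Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\mathbb R^n$, *Arch. Rational Mech. Anal.* 105 (1989), 243–266.
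- **[PTW]** L. A. Peletier, D. Terman, F. B. Weissler, On the equation $\Delta u+\frac12x\cdot\nabla u+f(u)=0$, *Arch. Rational Mech. Anal.* 94 (1986), 83–99.
- **[Q]** Y.-W. Qi, The global existence and nonuniqueness of a nonlinear degenerate equation, *Nonlinear Anal.* 31 (1998), 117–136.
- **[W]** F. B. Weissler, Asymptotic analysis of an ordinary differential equation and non-uniqueness for a semilinear partial differential equation, *Arch. Rational Mech. Anal.* 91 (1986), 231–245.
- **[Y]** E. Yanagida, Uniqueness of rapidly decaying solutions to the Haraux–Weissler equation, *J. Differential Equations* 127 (1996), 561–570.
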